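# Extension from a Gleason part of $H^\infty$ by the Schur algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suárez proved that every bounded continuous analytic function on a nontrivial Gleason part of $H^\infty$ is the restriction of a function in $H^\infty$. We give a short proof. It runs Schur's algorithm on the part, with interpolating Blaschke products in place of the coordinate function. The proof also shows that the norm need grow by a factor of at most $1+\varepsilon$, and it applies to countably many parts at once.

## 1. Introduction

### Background

Let $\mathcal M$ be the maximal ideal space of $H^\infty=H^\infty(\mathbb D)$. We identify functions with their Gelfand transforms and take closures in $\mathcal M$. For $a,z\in\mathbb D$ put
$$L_a(z)=\frac{z+a}{1+\bar a z},\qquad \rho(z,a)=|L_{-a}(z)|.$$
We use three classical results, all treated in [Ga, Chapters VII, VIII and X].

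* **Interpolation** [C1]. A sequence $T\subset\mathbb D$ is interpolating if and only if
$$\delta(T):=\inf_{a\in T}\prod_{a'\in T\setminus\{a\}}\rho(a,a')>0.$$
In that case there is a constant $M$ such that every bounded function $w$ on a subset of $T$ extends to some $E\in H^\infty$ with $\|E\|\le M\sup|w|$.

* **Corona theorem** [C2]. The disk is dense in $\mathcal M$.

* **Hoffman maps** [H]. For $x\in\mathcal M$ and $z\in\mathbb D$, the limit $L_x(z)=\lim_{a\to x}L_a(z)$ exists in $\mathcal M$ and is continuous in $x$. The map $L_x$ sends $\mathbb D$ onto the Gleason part $P(x)$, with $L_x(0)=x$, and $F\circ L_x\in H^\infty$ for all $F\in H^\infty$. If $P(x)$ is nontrivial, then $L_x$ is injective and $x$ lies in the closure of an interpolating sequence.

Schwarz's lemma gives
$$|g(z)-g(w)|\le 2\|g\|\,\rho(z,w)\qquad(g\in H^\infty,\ z,w\in\mathbb D).\tag{1}$$
Applied to $g=F\circ L_x$, this shows that $(x,z)\mapsto L_x(z)$ is jointly continuous.

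Fix $m\in\mathcal M$ with nontrivial part $P=P(m)$, and give $P$ the topology induced by $\mathcal M$. The map $L_m$ extends to a continuous map $L_m^*:\mathcal M\to\mathcal M$, defined by $F(L_m^*(y))=(F\circ L_m)(y)$ for $F\in H^\infty$.

Let $\pi(x)$ be the value of the coordinate function at $x$, and put
$$\lambda_{x,w}=\frac{1+\overline{\pi(x)}\,w}{1+\pi(x)\,\bar w}\qquad(x\in\mathcal M,\ w\in\mathbb D).$$
This equals $\exp(-2i\log|k(w)|)$, where $k(w)=(1+\overline{\pi(x)}w)^i$ is invertible in $H^\infty$. So for fixed $x$ it extends to a continuous unimodular function $y\mapsto\lambda_{x,y}$ on $\mathcal M$.

### The theorem

**Theorem.** *Let $f\in H^\infty$, and define $h:P\to\mathbb C$ by $h\circ L_m=f$. The following are equivalent.*

* **(a)** *$h$ is continuous on $P$.*
* **(b)** *$f(L_x(\lambda_{m,x}z))=f(z)$ for all $z\in\mathbb D$ and all $x\in\mathcal M$ with $L_m^*(x)=m$.*
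* **(c)** *There is $F\in H^\infty$ with $F\circ L_m=f$, that is, $F|_P=h$.*
* **(d)** *For every $\varepsilon>0$ there is such an $F$ with $\|F\|\le(1+\varepsilon)\|f\|$.*

### Previous results

The equivalence of (a), (b) and (c) is due to Suárez [S2, Theorem 2.2 and Corollary 2.3]. He had earlier shown that $H^\infty\circ L_m$ is closed, and equals $H^\infty$ when $L_m$ is a homeomorphism [S1]. Special cases of the latter result are due to Hoffman [H] and to Gorkin, Lingenberg and Mortini [GLM].

The only proof of the general case that I know is the one in [S2]. After nine preparatory lemmas, it constructs a chain of interpolating sequences subject to seven simultaneous conditions. It then organizes hyperbolic disks around their points into a hierarchy of "swarms", transplants $f$ to the maximal swarms, and estimates the errors between levels. Finally it applies a lemma from [S1] on analytic functions on sublevel sets of inner functions.

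### What is new

The main contribution is the proof of (a)⇒(d) in Sections 2 and 3, which needs none of those constructions. To my knowledge, the bound (d) and the version for countably many parts in Section 5 are also new.

Schur's algorithm [Sc] moves the value at the base point to $0$ by a Möbius map, divides by the coordinate, and repeats. On $P$ the coordinate $L_m^{-1}$ need not be continuous, so we divide instead by an interpolating Blaschke product vanishing at $m$. This product may have other zeros in $P$, but only countably many. A small correction from $H^\infty$ makes $h$ constant on all of them, and the division is then exact. No relation is needed between the Blaschke products used at different steps.

Lemma 1, the topological fact in Lemma 3, and the facts about $L_m^*$ in Section 4 are known. We credit them where they appear and prove them in full.

## 2. Three lemmas

Let $A$ be the algebra of bounded continuous functions $u:P\to\mathbb C$ such that $u\circ L_m$ is analytic, with the supremum norm over $P$. It contains $H^\infty|_P$.

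Direct calculation gives $L_a(L_w(\lambda_{a,w}z))=L_{L_a(w)}(z)$ for $a,w,z\in\mathbb D$. Letting $a\to m$, we get
$$L_m(L_w(\lambda_{m,w}z))=L_{L_m(w)}(z).\tag{2}$$
Hence if $u\circ L_m$ is analytic, so is $u\circ L_x$ for every $x\in P$.

Fix an interpolating sequence $T$ with $m\in\overline T$, and let $M$ be its interpolation constant. The first lemma is essentially Hoffman's [H].

**Lemma 1.** *Let $V$ be a neighborhood of $m$ and let $0<s<1$. There is $S\subset T\cap V$ with $m\in\overline S$ whose Blaschke product $b$ satisfies*

* (i) $|b(L_x(z))|\ge s|z|$ *for $x\in\overline S$ and $|z|\le s$;*
* (ii) $|b|\ge s^2$ *on $\mathcal M\setminus K$, where $K=\{L_x(z):x\in\overline S,\ |z|\le s\}$.*

*Proof.* Give each pair of distinct points $a,a'\in T\cap V$ the weight $-\log\rho(a,a')$. The pairs containing a given point have total weight at most $C=-\log\delta(T)$. Choose $N$ so large that $\delta:=e^{-C/N}\ge 2s/(1+s^2)$.

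Color a finite subset of $T\cap V$ with $N$ colors so as to minimize the total weight of the monochromatic pairs. The monochromatic pairs containing any one point then have weight at most $C/N$, since otherwise recoloring that point would lower the total. A diagonal argument gives a coloring of all of $T\cap V$ with the same bound. One color class $S$ has $m$ in its closure, and $\delta(S)\ge\delta$.

For $a\in S$ write $b(L_a(z))=zg(z)$. Then $\|g\|\le1$ and $|g(0)|\ge\delta$, so the Schwarz–Pick lemma gives
$$|g(z)|\ge\frac{\delta-s}{1-\delta s}\ge s\qquad(|z|\le s).$$
This proves (i) for $x\in S$, and by continuity for $x\in\overline S$.

In particular, $|b|\ge s^2$ on the boundary of each disk $D_a=\{z:\rho(z,a)\le s\}$, $a\in S$. A finite subproduct $B$ of $b$ satisfies the same bound and is unimodular on $\partial\mathbb D$. By the minimum principle, $|B|\ge s^2$ outside the disks $D_a$ centered at its zeros. Passing to the limit gives $|b|\ge s^2$ on $\mathbb D\setminus K$. Since $K$ is compact, $\mathbb D\setminus K$ is dense in $\mathcal M\setminus K$, and (ii) follows. ∎

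**Lemma 2 (division).** *With $S$, $b$ and $s$ as in Lemma 1, the set $X=\overline S\cap P$ is countable. If $u\in A$ vanishes on $X$, then $u=bv$ for some $v\in A$ with $\|v\|\le s^{-2}\|u\|$.*

*Proof.* By (i) and (ii), the zero set of $b$ in $\mathcal M$ is $\overline S$, and $b$ does not vanish identically on any part. So $L_m^{-1}(X)$ is the zero set of the nonzero analytic function $b\circ L_m$, and is countable.

We claim that $|u|\le s^{-2}\|u\|\,|b|$ on $P$. Outside $K$ this follows from (ii). A point $p\in P\cap K$ has the form $L_x(z)$ with $x\in\overline S$ and $|z|\le s$. Then $x$ lies in the same part as $p$, so $x\in X$ and $u(x)=0$. Schwarz's lemma and (i) give
$$|u(p)|\le\|u\|\,|z|\le s^{-1}\|u\|\,|b(p)|,$$
which proves the claim.

Thus $(u/b)\circ L_m$ has only removable singularities. We obtain $v:P\to\mathbb C$ such that $u=bv$, $v\circ L_m$ is analytic, and $\|v\|\le s^{-2}\|u\|$.

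Clearly $v$ is continuous wherever $b\ne0$. Let $x\in X$, $y\in P$ and $0<|z|\le s$. Applying (1) to $v\circ L_x$ and $v\circ L_y$ gives
$$|v(y)-v(x)|\le|v(L_y(z))-v(L_x(z))|+4\|v\|\,|z|.$$
By (i), $b(L_x(z))\neq0$, so the first term on the right tends to $0$ as $y\to x$. Since $|z|$ can be arbitrarily small, $v$ is continuous at $x$. ∎

The last lemma rests on the classical fact that countable subsets of $\beta\mathbb N$ are $C^*$-embedded [GJ]. We prove it with the insertion device of Tong [T].

**Lemma 3 (correction).** *Let $S\subset T$, let $X\subset\overline S$ be countable, and let $\varphi:X\to\mathbb C$ be bounded and continuous. There is $E\in H^\infty$ with $E|_X=\varphi$ and $\|E\|\le 2M\sup|\varphi|$.*

*Proof.* By scaling and taking real and imaginary parts, it suffices to extend $\varphi:X\to[-1,1]$ with $\|E\|\le M$.

For each $x\in X$ and each rational $q\in(-1,\varphi(x))$, choose an open set $U\ni x$ such that $\varphi>q$ on $U\cap X$. By Urysohn's lemma, choose a continuous function $\mathcal M\to[-1,q]$ equal to $q$ at $x$ and to $-1$ off $U$. List these functions and the constant $-1$ as $u_1,u_2,\dots$, allowing repetitions. Then $\sup_i u_i=\varphi$ on $X$. Symmetrically, there are continuous $v_i:\mathcal M\to[-1,1]$ with $\inf_i v_i=\varphi$ on $X$.

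Choose $E\in H^\infty$ with $\|E\|\le M$ and
$$E=\sup_i\min(u_i,v_1,\dots,v_i)\quad\text{on }S.$$
For every $n$ we have
$$\min(u_n,v_1,\dots,v_n)\le E\le\max(u_1,\dots,u_n,v_n)$$
on $S$, and hence by continuity on $\overline S$. On $X$, where $u_i\le\varphi\le v_j$ for all $i,j$, this says $u_n\le E\le v_n$. Therefore $E=\varphi$ on $X$. ∎

## 3. The Schur algorithm

**Proposition 4 (one step).** *Every $h\in A$ with $\|h\|<1$ can be written on $P$ as*
$$h=E+t\,L_c(b\,h_1),\qquad h_1\in A,\quad\|h_1\|<1.$$
*Here $c\in\mathbb D$, $0<t<1$, $E\in H^\infty$ has norm at most $1-t$, and $b$ is a Blaschke product with $b(m)=0$.*

*Proof.* Write $\|h\|=1-3\eta$, and put $t=1-\eta$ and $q=(1-2\eta)/t<1$. Choose $s\in(0,1)$ with $s^2>2q/(1+q^2)$. By continuity of $h$, choose a closed neighborhood $V$ of $m$ such that
$$|h-h(m)|\le\frac{\eta}{2M}\quad\text{on }V\cap P.$$

Take $S$ and $b$ from Lemma 1. The set $X=\overline S\cap P$ is countable, contains $m$, and lies in $V$. Lemma 3 gives $E\in H^\infty$ with $\|E\|\le\eta$ and $E=h-h(m)$ on $X$.

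The function $g=(h-E)/t\in A$ has norm at most $q$, and on $X$ it equals the constant $c=h(m)/t$. Hence $u=(g-c)/(1-\bar cg)\in A$ vanishes on $X$, and
$$\|u\|\le\frac{2q}{1+q^2}<s^2.$$
By Lemma 2, $u=bh_1$ with $h_1\in A$ and $\|h_1\|<1$. Since $g=L_c(u)$, the result follows. ∎

**Proof of (a)⇒(d).** By scaling, it suffices to extend each $h\in A$ with $\|h\|<1$ to an element of the closed unit ball $\mathcal B$ of $H^\infty$.

Start with $h_0=h$ and apply Proposition 4 repeatedly. This gives
$$h_{n-1}=\Phi_n(h_n),\qquad\text{where}\quad\Phi_n(G)=E_n+t_n\frac{b_nG+c_n}{1+\bar c_nb_nG}.$$
Since $\|E_n\|+t_n\le1$, the map $\Phi_n$ sends $\mathcal B$ into itself. The same formula sends the closed unit ball of $A$ into itself, and it commutes with restriction to $P$.

Give $\mathcal B$ the topology of pointwise convergence on $\mathbb D$. Then $\mathcal B$ is compact by Montel's theorem, and each $\Phi_n$ is continuous. The sets $\Phi_1\circ\dots\circ\Phi_n(\mathcal B)$ are nonempty, compact and decreasing, so they have a common element $F$. Thus for every $n$ there is $G_n\in\mathcal B$ such that
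$$F|_P=\Phi_1\circ\dots\circ\Phi_n(G_n|_P),\qquad h=\Phi_1\circ\dots\circ\Phi_n(h_n).$$

For $u,v$ in the closed unit ball of $A$,
$$\Phi_j(u)-\Phi_j(v)=b_j\,(u-v)\,\frac{t_j(1-|c_j|^2)}{(1+\bar c_jb_ju)(1+\bar c_jb_jv)},$$
and the last factor belongs to $A$. Applying this $n$ times gives
$$F|_P-h\in b_1\cdots b_n\,A.$$
Each $b_j$ vanishes at $m$, so the analytic function $F\circ L_m-h\circ L_m$ vanishes at $0$ to order at least $n$. This holds for every $n$, and therefore $F|_P=h$. ∎

## 4. The invariance condition

The implication (d)⇒(c) is trivial. It remains to prove (c)⇒(b)⇒(a). Formula (3) and the bijection below are due to Budde [B], and the resulting description of the fibers of $L_m^*$ appears in [S2].

For $y\in\mathcal M$ put $\sigma_y(z)=L_y(\lambda_{m,y}z)$. This map sends $\mathbb D$ onto $P(y)$. Letting $w\to y$ in (2) and using joint continuity, we obtain
$$L_m^*\circ\sigma_y=L_{L_m^*(y)}.\tag{3}$$

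**Proof of (c)⇒(b).** If $f=F\circ L_m$ and $L_m^*(x)=m$, then (3) gives
$$f\circ\sigma_x=F\circ L_m^*\circ\sigma_x=F\circ L_m=f.\qquad∎$$

**Proof of (b)⇒(a).** Suppose that $L_m^*(y)\in P$, say $L_m^*(y)=L_m(w)$ with $w\in\mathbb D$. By (3), $L_m^*\circ\sigma_y$ is a bijection from $\mathbb D$ onto $P$. Hence $L_m^*$ maps $P(y)$ bijectively onto $P$.

Let $x\in P(y)$ be the preimage of $m$. The points $y$ and $\sigma_x(w)$ lie in $P(y)$, and by (3) both have image $L_m(w)$. So they coincide, and (b) gives
$$f(y)=f(\sigma_x(w))=f(w)=h(L_m^*(y)).$$

It follows that for every closed set $C\subset\mathbb C$,
$$h^{-1}(C)=P\cap L_m^*\bigl(\{y\in\mathcal M:f(y)\in C\}\bigr).$$
This is the intersection of $P$ with a compact set, so it is closed in $P$. Thus $h$ is continuous, and the proof of the Theorem is complete. ∎

## 5. Countably many parts

**Proposition 5.** *Let $Y\subset\mathcal M$ be a union of countably many nontrivial parts. Let $h:Y\to\mathbb C$ be bounded and continuous, with $h\circ L_x$ analytic for all $x\in Y$. For every $\varepsilon>0$ there is $F\in H^\infty$ with $F|_Y=h$ and $\|F\|\le(1+\varepsilon)\sup_Y|h|$.*

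*Proof.* Let $A$ now be the algebra of all such functions on $Y$. In Lemma 2, the set $X=\overline S\cap Y$ meets each part in a countable set, so it is still countable. Remove the singularities of $u/b$ one part at a time. The bound and the continuity argument are unchanged.

Proposition 4 therefore holds on $Y$ for any base point $m\in Y$, with $T$ and $M$ chosen for that point. Select one base point in each part, and run the iteration of Section 3 using each selected point infinitely often. As before, $F|_Y-h\in b_1\cdots b_nA$ for all $n$. Hence $(F-h)\circ L_m$ vanishes to infinite order at $0$ for every selected $m$, and $F=h$ on $Y$. ∎
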